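# SQUARE-ROOT PENETRATION LAW AND CRITICAL FIELD OF A LAYERED CHIRAL SUPERFLUID

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a finite stack of charged Chern-Simons fluid layers, with Josephson and Coulomb couplings, in a magnetic field $H$ parallel to the layers. Donatis and Iengo estimated that the field penetrates to a depth growing as the power 1/3 of the width $L$ of the sample. We prove that the power is 1/2. For any smooth cross-section we derive the limiting energy, field profile and penetration length from the full nonlinear energy, with no ansatz and with vortices allowed. We also show that the screening survives for $H\ll L^{-1/4}$ and is completely lost for $H\gg L^{-1/4}$.

## 1. Introduction and summary

The subject of this paper is the magnetic screening of a layered chiral superfluid. Each layer carries a charged order parameter coupled to a Chern-Simons (CS) potential, whose curl is proportional to the density fluctuation. The CS potential can cancel the electromagnetic one, and the London mechanism then fails. The cancellation displaces charge, however, and the electrostatic cost restores some screening.

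This mechanism was proposed by Donatis and Iengo [1], for a Lagrangian formally equal to that of ref. [2]. For a field parallel to the layers they argued from a trial configuration that the penetration length is $l_z\sim(L/\log L)^{1/3}$. In ref. [3] they treated a different problem, with the electrostatic energy removed and the displaced charge confined to a border of given thickness $\delta$. There they estimated $l_z\sim(L\delta)^{1/2}$, and they kept the power 1/3 for the Coulomb problem considered here.

Related linear equations occur in Weyl semimetals. For an infinite slab, ref. [4] finds screening only for the field component along the Hall axis. Ref. [5] solves the problem of a point charge above a half-space of Hall conductivity $\sigma$, where a mode of lateral wave number $p$ decays at the complex rate $(p^2+i\sigma p)^{1/2}$. The scale $(L/\sigma)^{1/2}$ is implicit in that formula. These works start from a linear constitutive law, and they do not treat the edges of a finite stack in a parallel field. In our problem the edges determine the answer, and the validity of a linear law has to be proved.

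In Section 2 we define the model and state the results. The relevant length is

$$\ell=\sqrt{L/\sigma},\qquad \sigma=\frac{ke^2}{2\pi d},\tag{1.1}$$

where $k$ is the CS coefficient and $d$ is the layer spacing.

In Section 3 we treat weak fields, $H^2\ell\to0$, by matching upper and lower bounds. The susceptibility is an explicit function of the thickness measured in units of $\ell$. The penetration length is $\ell$ times a shape factor, which is about $0.31$ for a disk of radius $L$.

In Section 4 we show that the condition on the field cannot be improved in order of magnitude. If $H^2\ell\to\infty$, the field passes through the whole sample.

Appendix A contains an auxiliary construction. In Appendix B we return to the continuum functional and the fixed-flux geometry of ref. [1], and we obtain the square-root law there too, with its exact coefficient.

All the results concern the minimum of the classical energy in the limit of large $L$. We do not determine the crossover at $H^2\ell$ of order one.

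## 2. Effective theory of a finite stack

Let $\Omega$ be a bounded plane domain with smooth boundary. The layers occupy $L\Omega$ at heights $z_j=(j-\frac12)d$, $j=1,\dots,N$. We put $L_z=Nd$ and $V=L\Omega\times(0,L_z)$. The applied field is $\vec H=H\hat h$, with $H>0$ and $\hat h$ a fixed unit vector in the plane. We write $x$ for the position in the plane, $X=x/L$, $Z=z/L_z$, and $(w_1,w_2)^\perp=(-w_2,w_1)$.

We give each layer the Hamiltonian of ref. [1] and couple the layers as in ref. [6]:

$$
\begin{aligned}
G={}&\sum_{j=1}^N\int_{L\Omega}\Big\{\frac{|D_j\phi_j|^2}{2m}+g(\delta\rho_j)^2\Big\}
+J\sum_{j=1}^{N-1}\int_{L\Omega}\big|\phi_{j+1}e^{-i\Gamma_j}-\phi_j\big|^2\\
&+\frac12\int_{\mathbb R^3}\big(|B-\vec H|^2+|E|^2\big).
\end{aligned}\tag{2.1}
$$

Here $B=\nabla\wedge A$, $\delta\rho_j=|\phi_j|^2-v^2$, and

$$D_j=\nabla-ia_j-ieA_\parallel(\cdot,z_j),\qquad
a_j=\frac{2\pi}{k}(\nabla\Delta^{-1}\delta\rho_j)^\perp,\qquad
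\Gamma_j=e\int_{z_j}^{z_{j+1}}A_z\,dz .$$

The operator $\Delta^{-1}$ is convolution with $(2\pi)^{-1}\log|x|$, so $a_j$ is divergence free, as in ref. [1]. The field $E$ is the electrostatic field of the sheet charges $q_j=e\,\delta\rho_j$.

We minimize over all $\phi_j\in W^{1,2}$ and $A\in W^{1,2}_{\rm loc}$ with neutral layers, $\int q_j=0$. The constants $m,g,v,e,k,d,J$ are positive and fixed.

It is convenient to introduce

$$U_j=\frac1{\sigma d}\nabla\Delta^{-1}q_j,\qquad\text{so that}\qquad
(a_j+eA_\parallel)^\perp=e(A_\parallel^\perp-U_j).\tag{2.2}$$

### 2.1. Qualitative argument

We first explain the two scales. This subsection is not used in the proofs.

Suppose that a vector potential of size $\varphi_0$ extends to a depth $l$ and is cancelled by the CS potential. The magnetic energy per unit length is of order $\varphi_0^2L/l$. In ref. [1] the compensating charge sits on the edges, and each edge carries a net charge $\sigma\varphi_0l$. This costs $(\sigma\varphi_0l)^2$ times a logarithm, which gives the power 1/3.

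A cheaper choice spreads the charge over the layers, with density of order $\sigma\varphi_0/L$, and lets it change sign with depth so that every vertical column is neutral. The electric field is then nearly vertical and costs only $\sigma^2\varphi_0^2l^3/L$. The balance gives $l\sim\ell$. The same reduction of a Coulomb energy to its vertical part is used for uniaxial ferromagnets [7].

On the other hand, decoupling two adjacent layers costs at most about $Jv^2$ per unit area, while expelling the field from a thickness $\ell$ costs about $H^2\ell$. We therefore expect a change of regime at $H\sim L^{-1/4}$.

### 2.2. Modes of the cross-section

Let $L_0^2(\Omega)$ denote the square integrable functions of zero mean. Define $T:L_0^2(\Omega)\to L^2(\Omega;\mathbb R^2)$ by

$$Tf(X)=\frac1{2\pi}\int_\Omega\frac{X-X'}{|X-X'|^2}f(X')\,dX' .$$

This operator is compact, and it is injective because $\nabla\cdot Tf=f$. Hence there are an orthonormal basis $f_n$ of $L^2_0$, orthonormal vector fields $u_n$, and numbers $0<\mu_1\le\mu_2\le\dots$ such that $Tf_n=u_n/\mu_n$.

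Appendix A shows that $\hat h$ lies in the closure of the range of $T$. Therefore

$$\hat h=\sum_nc_nu_n,\qquad c_n=\int_\Omega\hat h\cdot u_n,\qquad\sum_nc_n^2=|\Omega|.\tag{2.3}$$

Each mode will lead to the problem

$$\min_{y(0)=y(1)=0}\int_0^1\big[(y''-c)^2+4s^4y^2\big]dZ
=c^2\Big[1-\frac{\sinh s+\sin s}{s(\cosh s+\cos s)}\Big].\tag{2.4}$$

To verify this value, note that the functional is strictly convex. Its minimizer obeys $y''''+4s^4y=0$, with $y''=c$ at both ends. The solution is

$$y''+2is^2y=c\,\Xi_s,\qquad
\Xi_s(Z)=\frac{\cosh[(1+i)s(Z-\frac12)]}{\cosh[(1+i)s/2]} .\tag{2.5}$$

Testing the equation with $y$ shows that the minimum is $c^2(1-\int_0^1{\rm Re}\,\Xi_s)$, which is (2.4).

### 2.3. Summary of the regimes

Let $L\to\infty$, with $N$ and $H$ depending on $L$ in such a way that

$$L_z/L\to0,\qquad L_z/\ell\to t\in[0,\infty].$$

By *ground states* we mean any configurations with $G\le\inf G+o(H^2|V|)$. We shall prove the following statements for them.

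**i) Partial screening.** *If $H^2\ell\to0$ and $0<t<\infty$, then*

$$\frac{2G}{H^2|V|}\to\chi(t)=1-\sum_n\frac{c_n^2}{|\Omega|}\,
\frac{\sinh s_n+\sin s_n}{s_n(\cosh s_n+\cos s_n)},\qquad s_n=t\sqrt{\mu_n/2}.\tag{2.6}$$

*Moreover, strongly in $L^2(\Omega\times(0,1))$, the components $B_z/H$ and $E_\parallel/H$ tend to zero and*

$$\frac{B_\parallel}H\to\sum_nc_nu_n(X)\,{\rm Re}\,\Xi_{s_n}(Z),\qquad
\frac{E_z}H\to\sum_nc_nf_n(X)\,{\rm Im}\,\Xi_{s_n}(Z).\tag{2.7}$$

**ii) Complete screening.** *If $H^2\ell\to0$ and $t=\infty$, then $2G/(H^2|V|)\to1$, and $B/H\to0$ in mean square over $V$.*

**iii) Transparency.** *If $H^2\ell\to\infty$, or if $t=0$, then $G/(H^2|V|)\to0$. In particular $B/H\to\hat h$ in mean square over $V$.*

Notice that the limits do not depend on $m,g,v,J$.

From now on we take $d$ as the unit of length. The letter $C$ denotes constants independent of $L,N,H$, and all norms are $L^2$ norms.

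## 3. Weak magnetic field

We shall use three elementary tools. The first is Gauss's law: for compactly supported $\vartheta\in W^{1,2}(\mathbb R^3)$,

$$\sum_j\int q_j\,\vartheta(\cdot,z_j)=-\int E\cdot\nabla\vartheta .\tag{3.1}$$

The second is that $E$ has the least norm among all fields with its divergence. Comparison with a vertical field gives

$$\|E\|^2\le\sum_j\Big\|\sum_{i\le j}q_i\Big\|^2\qquad\text{if }\sum_jq_j\equiv0 .\tag{3.2}$$

The third is an extension from $V$ to all space. Let $W(X,Z)$ be bounded, together with its first derivatives, for $X$ near $\bar\Omega$ and $0\le Z\le1$. Let $\bar Z$ be the point of $[0,1]$ nearest to $Z$, put $\varepsilon=\sqrt{L_z/L}$, and define

$$\tilde W(x,z)=W(X,\bar Z)\Big(1-\frac{{\rm dist}(X,\Omega)}\varepsilon\Big)_+\Big(1-\frac{{\rm dist}(z,[0,L_z])}L\Big)_+ .$$

Outside $V$ the integral of $|\nabla\tilde W|^2$ is at most $C(\varepsilon L^2/L_z+L/\varepsilon)$. Inside $V$ the horizontal derivatives contribute at most $CL_z$. Thus

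$$\big\|\nabla\tilde W-1_VL_z^{-1}\partial_ZW\,\hat z\big\|^2=o(L^2/L_z).\tag{3.3}$$

We write $Z_j=z_j/L_z$ and $\partial_Nf(Z)=N[f(Z+\frac1{2N})-f(Z-\frac1{2N})]$. In Sections 3.1 and 3.2 we assume the hypotheses of i). In particular $N\to\infty$ and $H\to0$.

### 3.1. Variational configuration

Let $f(X,Z)$ be a finite sum of products $\alpha(X)y(Z)$. Here $\alpha\in C_c^\infty(\Omega)$ has zero mean, and $y$ is smooth on $\mathbb R$ with $y(0)=y(1)=0$. We take

$$q_j=\frac{HL_z^2}{N\ell^2}\,\partial_Nf(X,Z_j),\qquad\phi_j=\sqrt{v^2+q_j/e},$$

$$A_z=0,\qquad A_\parallel^\perp=z\vec H+HL_z\tilde W,\qquad W=T\partial_Nf-Z\hat h .$$

Then $A_\parallel^\perp=U_j$ on the $j$-th layer, so $D_j=\nabla$. Both $q_j$ and $\nabla q_j$ are $O(H/N)$, and the first line of (2.1) is therefore $o(H^2|V|)$. From (3.2) and (3.3) we get

$$\limsup\frac{2G}{H^2L^2L_z}\le\int_0^1\!\!\int_\Omega\big(|T\partial_Z^2f-\hat h|^2+t^4f^2\big).$$

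Now choose $f=\sum_{n\le n_0}\mu_nf_ny_n$, where $y_n$ minimizes (2.4) for $c=c_n$ and $s=s_n$. Approximating each $f_n$ in $L_0^2$ by admissible functions $\alpha$, and then letting $n_0\to\infty$, we find

$$\limsup\frac{2\inf G}{H^2|V|}\le\chi(t).\tag{3.4}$$

The choice $f=0$ requires only $L_z/L\to0$. It gives the upper bound $1$, also when $t=\infty$.

### 3.2. Lower bound

Consider any configurations with $G\le CH^2|V|$. Along a subsequence, $B_\parallel/H$ and $E_z/H$ have weak limits $b$ and $\mathcal E$ in $L^2(\Omega\times(0,1))$. The main step is to prove that

$$t^2\int\zeta\,Y\cdot b=\int\zeta''\,(T^*Y)\,\mathcal E\tag{3.5}$$

for all $Y\in L^2(\Omega;\mathbb R^2)$ and all smooth $\zeta(Z)$ with $\zeta(0)=\zeta(1)=0$. By density it suffices to treat $Y\in C_c^\infty$.

Put $\zeta_j=\zeta(j/N)$ and

$$\Phi_j=\int_{z_j}^{z_{j+1}}B_\parallel\,dz,\qquad K_j=\Phi_j-U_{j+1}+U_j,\qquad
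S(Y)=\sum_{j=1}^{N-1}\zeta_j\int Y(x/L)\cdot K_j\,dx .$$

Thus $K_j$ is the total flux, magnetic plus CS, through the $j$-th junction. We evaluate $S(Y)$ first by Gauss's law and then by means of the order parameter.

#### 3.2.1. Electrostatic constraint

Summation by parts and (2.2) give

$$S(Y)=\sum_j\zeta_j\int Y\cdot\Phi_j+\frac{\ell^2}{L_z}\sum_j\partial_N\zeta(Z_j)\int q_j\,T^*Y .\tag{3.6}$$

The function $T^*Y$ is $-\Delta^{-1}\nabla\cdot(1_\Omega Y)$ minus its mean over $\Omega$. This formula extends it to the whole plane. By Young's inequality and Plancherel's theorem, its $W^{1,2}$ norm on a fixed disk is at most $C\|Y\|$.

Multiply $\partial_N\zeta(\bar Z)\,T^*Y(X)$ by a fixed cutoff in $(X,Z)$ which equals one on the sample. We obtain a test function with $\|\nabla\vartheta\|^2\le CL^2L_z^{-1}\|Y\|^2$. The norm of $E$, and that of $B$ on $V$, are at most $CH|V|^{1/2}$. Hence (3.1) and (3.6) yield

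$$|S(Y)|\le CH|V|\,\|Y\|_{L^2(\Omega)}\qquad\text{for every }Y\in L^2 .\tag{3.7}$$

For $Y\in C_c^\infty$ the function $T^*Y$ is smooth. We may then use instead $\vartheta=\tilde W$, with $W=\partial_N\zeta\;T^*Y$. Equation (3.3) gives

$$\frac{S(Y)}{HL^2L_z}\to\int\zeta\,Y\cdot b-t^{-2}\int\zeta''(T^*Y)\,\mathcal E .\tag{3.8}$$

It remains to show that $S(Y)=o(H|V|)$.

#### 3.2.2. Flux through a junction

Since vortices may be present, we avoid introducing a phase. Define

$$\psi_j=\frac{\phi_j}{\max(v,|\phi_j|)},\qquad
\psi'_{j+1}=\psi_{j+1}e^{-i\Gamma_j},\qquad
w_j=\bar\psi_j\psi'_{j+1},\qquad I_j={\rm Im}(\bar\psi_jD_j\psi_j).$$

The truncation is Lipschitz and commutes with phase rotations. Also $1-w_j=1-|\psi_j|^2-\bar\psi_j(\psi'_{j+1}-\psi_j)$, and $\|\nabla U_j\|=\|q_j\|/\sigma$ on the plane. Therefore

$$\sum_j\big(\|D_j\psi_j\|^2+\|\psi'_{j+1}-\psi_j\|^2+\|1-w_j\|^2+\|\nabla U_j\|^2+\|\Phi_j\|^2\big)\le CH^2|V|,\tag{3.9}$$

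with norms taken on $L\Omega$.

Differentiating $w_j$, and using $B_\parallel=(\partial_zA_\parallel-\nabla A_z)^\perp$ together with (2.2), we get

$$\nabla w_j=e^{-i\Gamma_j}\big(\overline{D_j\psi_j}\,\psi_{j+1}+\bar\psi_jD_{j+1}\psi_{j+1}\big)-ieK_j^\perp w_j .$$

The imaginary part is the exact identity

$$eK_j=\nabla^\perp{\rm Im}\,w_j+e(1-{\rm Re}\,w_j)K_j-(I_{j+1}-I_j)^\perp-r_j^\perp,\tag{3.10}$$

where $|r_j|\le|\psi'_{j+1}-\psi_j|\,(|D_j\psi_j|+|D_{j+1}\psi_{j+1}|)$.

#### 3.2.3. Removal of the defects

The energy does not directly bound $\|K_j\|$, so the second term of (3.10) needs care.

Take a smooth partition of unity $\omega_Q\ge0$, formed by the integer translates of one function supported in $(-1,1)^2$. Then $\int\omega_Q=1$. We keep the squares $Q$ that meet the support of $Y(x/L)$. For large $L$ they lie in $L\Omega$.

Call $Q$ *good* if $\sum_j\|1-w_j\|_Q^2\le1/16$. By (3.9) the number of the other squares is at most

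$$CH^2L_zL^2=o(L^2).\tag{3.11}$$

This is where the condition $H^2\ell\to0$ enters.

On a good square, integrate (3.10) against $\omega_Q$. For $\bar K_j=\int\omega_QK_j$ we find

$$|\bar K_j|\le\tfrac14\|K_j\|_Q+C\big(\|1-w_j\|_Q+\|D_j\psi_j\|_Q+\|D_{j+1}\psi_{j+1}\|_Q\big).$$

Since $Q$ has area 4, Poincaré's inequality for $U_j$ and $U_{j+1}$ gives

$$\|K_j\|_Q\le2|\bar K_j|+C\big(\|\Phi_j\|_Q+\|\nabla U_j\|_Q+\|\nabla U_{j+1}\|_Q\big).$$

We combine these inequalities and absorb $\frac12\|K_j\|_Q$ on the left. Squaring, summing and using (3.9), we obtain

$$\sum_j\sum_{Q\ {\rm good}}\|K_j\|_Q^2\le CH^2|V| .\tag{3.12}$$

Let $\eta=\sum_{Q\ \rm good}\omega_Q$. By (3.11), the field $(1-\eta)Y$ tends to zero in $L^2(\Omega,dX)$. Hence $S((1-\eta)Y)=o(H|V|)$ by (3.7). Equation (3.11) also gives $\|\nabla_x(\eta Y)\|_{L^2(dx)}=o(L)$.

We now insert (3.10) in $S(\eta Y)$ and estimate the four terms by the Cauchy-Schwarz inequality.

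- The first, after integration by parts, is at most $o(L)\sum_j\|1-w_j\|=o(H|V|)$.
- The second is $O(H^2|V|)$, by (3.9) and (3.12).
- The third, after summation by parts in $j$, is $O(H|V|/N)$.
- The fourth is $O(H^2|V|)$, by (3.9).

Thus $S(Y)=o(H|V|)$, and (3.8) proves (3.5).

#### 3.2.4. Minimization

Take $Y=u_n$ in (3.5), and put $b_n=\int_\Omega u_n\cdot b$ and $\mathcal E_n=\int_\Omega f_n\mathcal E$. Let $y_n$ solve $y_n''=b_n$ with $y_n(0)=y_n(1)=0$. Since $\zeta''$ is arbitrary, (3.5) says that $\mathcal E_n=t^2\mu_ny_n=2s_n^2y_n$.

Weak lower semicontinuity, Bessel's inequality and (2.4) now give

$$\liminf\frac{2G}{H^2L^2L_z}\ge\|b-\hat h\|^2+\|\mathcal E\|^2
\ge\sum_n\int_0^1\big[(y_n''-c_n)^2+4s_n^4y_n^2\big]\ge|\Omega|\chi(t).$$

For ground states, (3.4) forces equality throughout. This proves (2.6), and by (2.5) it identifies every weak limit as the one in (2.7). The norms converge as well, so the convergence is strong and all the remaining terms of $G$ are $o(H^2|V|)$. Statement i) is proved.

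### 3.3. Thick samples

Let now $t=\infty$ and $H^2\ell\to0$. Fix $\tau,M\ge1$, and divide the stack into slabs of consecutive layers, with thickness between $\tau\ell$ and $2\tau\ell$. Assign to each slab the energy of its layers and internal junctions, together with the field energy between its two bounding planes.

If $\zeta$ has compact support in $(0,1)$, the test functions of Section 3.2, constructed for one slab, vanish outside those planes. The proof of (3.5) then uses only the energy of that slab.

Consider first the slabs whose energy is at most $MH^2$ times their volume. Equation (3.5) with $Y=\hat h$ applies to any sequence of them, after passing to a subsequence. So, uniformly in these slabs, the mean of $\hat h\cdot B/H$ is at most

$$C\sqrt M\big(\|1-\zeta\|+\tau^{-2}\|\zeta''\|\big)+o(1)$$

in absolute value, with $C$ depending only on $\Omega$.

In a ground state the other slabs fill a fraction at most $C/M$ of the sample. By the Cauchy-Schwarz inequality they contribute at most $C/\sqrt M$ to the mean over $V$.

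We let, in this order, $L\to\infty$, $\tau\to\infty$, $\zeta\to1$ in $L^2$, and $M\to\infty$. It follows that $\int_V\hat h\cdot B=o(H|V|)$, and therefore

$$2G\ge\int_V|B-\vec H|^2=\int_V|B|^2+(1+o(1))H^2|V| .$$

Comparison with the configuration $f=0$ proves ii).

### 3.4. Penetration length

We define $l_z$ in the usual way, as the depth at each face which accounts for the admitted flux:

$$\frac1{|V|}\int_V\hat h\cdot B=\frac{2l_z}{L_z}H .$$

From (2.7) we obtain

$$\frac{l_z}\ell\to\sum_n\frac{c_n^2}{|\Omega|\sqrt{2\mu_n}}\,\frac{\sinh s_n+\sin s_n}{\cosh s_n+\cos s_n}.$$

The last factor tends to one exponentially fast in $t$. Taking $L\to\infty$ and then $t\to\infty$, we find

$$l_z\simeq C_\Omega\sqrt{\frac{2\pi d\,L}{ke^2}},\qquad
C_\Omega=\sum_n\frac{c_n^2}{|\Omega|\sqrt{2\mu_n}} .\tag{3.13}$$

Near a face the $n$-th component of the field is proportional to $e^{-\kappa z}\cos\kappa z$, with $\kappa=\sqrt{\mu_n/2}\,/\ell$. It oscillates as in the skin effect, although the problem is static.

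For the unit disk only the functions $F(r)\cos\theta$ contribute, with $\theta$ measured from $\hat h$. Take $f=J_1(\mu r)\cos\theta$. Matching to the exterior solution $\cos\theta/r$ gives

$$\Delta^{-1}f=-\mu^{-2}[J_1(\mu r)+\beta r]\cos\theta,\qquad\beta=-\tfrac12\mu J_0(\mu),$$

$$T^*Tf=\mu^{-2}\big[J_1(\mu r)+\tfrac12(\beta-J_1(\mu))r\big]\cos\theta .$$

So $f$ is an eigenfunction when $\mu J_0(\mu)+2J_1(\mu)=0$. This is the Robin condition $\mu J_1'(\mu)+3J_1(\mu)=0$, and its positive roots $\mu_n$ give a complete orthogonal system. At these roots

$$\int_\Omega\hat h\cdot Tf=-\frac{2\pi J_1(\mu)}{\mu^2},\qquad
\|f\|^2=\frac\pi2J_1(\mu)^2\Big(1+\frac8{\mu^2}\Big).$$

Hence

$$\frac{c_n^2}{|\Omega|}=\frac8{\mu_n^2+8},\qquad
C_{\rm disk}=\sum_n\frac8{(\mu_n^2+8)\sqrt{2\mu_n}}\approx0.31 .\tag{3.14}$$

The parameters of ref. [1] are $d=1\,$Å, $k=2$ and $e^2=4\pi/137$, so that $1/\sigma\approx34\,$Å. For a disk of radius 1 cm, formula (3.13) gives $l_z\approx1.8\,\mu$m.

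## 4. Loss of screening

We prove iii) by dividing the stack into blocks which are thin compared with $\ell$ and have independent phases. Transparent states of ordinary layered superconductors are known in the limit of small Josephson coupling [8]. Here $J$ is fixed and the field may tend to zero.

### 4.1. Block configuration

Appendix A provides, for small $\epsilon>0$, smooth functions $R_\epsilon(X)$ supported within a distance $\epsilon$ of $\partial\Omega$. The restriction $\alpha_\epsilon$ of $\Delta R_\epsilon$ to $\Omega$ has zero mean, and

$$T\alpha_\epsilon=\hat h+\nabla R_\epsilon\ \text{ in }\Omega,\qquad
|\nabla^pR_\epsilon|\le C\epsilon^{1-p}\ \ (p=1,2,3),\qquad
|\partial_\epsilon\nabla R_\epsilon|\le C/\epsilon .\tag{4.1}$$

Fix a small $\epsilon$ and a large $M$, and let $N_0=\lceil M/H^2\rceil$. If $N\le N_0$ we use a single block. Otherwise we use blocks of $N_b$ layers, with $N_0\le N_b<2N_0$. Under either hypothesis of iii) we have $N_b^2/L\to0$. Also $H^2N_b\le4M$ unless $N_b=1$.

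In a block centred at height $\bar z$ we put

$$s=\frac{z-\bar z}{N_b},\qquad\epsilon(s)=\epsilon\,\big(\tfrac12-|s|\big)^{3/2},\qquad W(s)=s\,\nabla R_{\epsilon(s)} .$$

Let $s_j$ and $\epsilon_j$ be the values on the $j$-th layer, so that $\epsilon_j\ge\epsilon(2N_b)^{-3/2}$. We choose

$$q_j=\frac{\sigma HN_b}L\,s_j\,\alpha_{\epsilon_j}(X),\qquad
\phi_j=\sqrt{v^2+q_j/e}\;\exp\big(-ie\bar z\,\vec H^\perp\!\cdot x\big).$$

This is admissible for large $L$. Indeed $q_j=0$ if $N_b=1$, and otherwise

$$|q_j|\le C\epsilon^{-1}(H^2N_b)^{1/2}N_b^2/L\to0 .$$

We take $A_z=0$. On the planes of the layers and on the two faces of the block we set $A_\parallel^\perp=z\vec H+HN_bW$, and we interpolate linearly in $z$ between them. Since $W(\pm\frac12)=0$, the potential joins continuously from block to block, and to $z\vec H$ above and below the stack. This is the reason for making the charged border shrink near the faces.

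By (2.2) and (4.1), $A_\parallel^\perp-U_j=\bar z\vec H$ on each layer. The phase of $\phi_j$ cancels this constant, so $|D_j\phi_j|=|\nabla|\phi_j||$.

### 4.2. Energy

We estimate the contributions of one block, each divided by $H^2L^2N_b$. The constants $C$ are independent of $\epsilon$ and $M$. From (4.1),

$$\|q_j\|^2+\|B_z(\cdot,z_j)\|^2\le\frac{CH^2N_b^2}{\epsilon_j},\qquad
\|\nabla q_j\|^2\le\frac{CH^2N_b^2}{L^2\epsilon_j^3}.$$

So the density term, the internal junctions and $B_z$ contribute at most $C\epsilon^{-1}(N_b^2/L)^2$. The kinetic term contributes at most $C\epsilon^{-3}(N_b^2/L)^4$.

The charges of a block are odd about $\bar z$, so their sum vanishes identically. Every partial sum has norm at most

$$CHN_b\,\epsilon^{-1/2}\sum_j\big(\tfrac12-|s_j|\big)^{-3/4}\le CHN_b^2\,\epsilon^{-1/2}.$$

By (3.2), the electric field contributes at most $C\epsilon^{-1}(N_b^2/L)^2$.

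For $B_\parallel-\vec H$, equation (4.1) gives $\|W'(s)\|^2\le C\epsilon(\frac12-|s|)^{-1/2}$. Linear interpolation does not increase $\int\|W'\|^2ds$, so this contribution is at most $C\epsilon$.

Finally, a junction between two blocks has energy at most $4Jv^2L^2|\Omega|$. Such junctions occur only when $N_b\ge M/H^2$, and they contribute at most $C/M$.

Altogether

$$\limsup\frac{\inf G}{H^2|V|}\le C\Big(\epsilon+\frac1M\Big).$$

Letting $\epsilon\to0$ and $M\to\infty$ proves iii).

In conclusion, a sample with $\ell\ll L_z\ll L$ expels a parallel field when $HL^{1/4}\to0$, and it is transparent when $HL^{1/4}\to\infty$. A sample with $L^{1/3}\ll L_z\ll L^{1/2}$, which would screen according to the estimate of ref. [1], is transparent at every field.

## Appendix A.

We construct the functions $R_\epsilon$. Let $\Psi=\hat h\cdot X$ in $\bar\Omega$, and extend it continuously as a bounded harmonic function in the complement. It is smooth up to $\partial\Omega$ from each side, and $\nabla\Psi=O(|X|^{-2})$ at infinity.

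Let $\xi$ be the signed distance from $\partial\Omega$, positive inside. Put $\nu=\partial_\xi\Psi|_{\rm out}-\partial_\xi\Psi|_{\rm in}$, and extend it as a constant along the normals. Choose $\Theta\in C_c^\infty(-1,1)$ with $\Theta(0)=0$ and $\Theta'(0)=1$, and set

$$R_\epsilon=\epsilon\,\nu\,\Theta(\xi/\epsilon).$$

The inequalities in (4.1) follow by differentiation.

The function $\Psi+1_\Omega R_\epsilon$ is $C^1$ across the boundary, so its Laplacian on the plane is $1_\Omega\alpha_\epsilon$. The decay of its gradient implies $\int\alpha_\epsilon=0$. By Liouville's theorem that gradient equals $\nabla\Delta^{-1}(1_\Omega\alpha_\epsilon)$, which is the identity in (4.1).

In particular $\|T\alpha_\epsilon-\hat h\|^2\le C\epsilon$, which proves (2.3).

## Appendix B.

We consider the setting of Section 4.2.1 of ref. [1]. The sample is the continuous half-strip $0<x<L$, $z>0$, uniform along $y$, and both potentials point along $y$. The energy per unit length is

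$$\mathcal H=\int dx\,dz\Big\{\frac{|\partial_x\phi|^2+\gamma|\partial_z\phi|^2+(eA+a)^2|\phi|^2}{2m}+\frac{(\partial_zA)^2}2+g(\delta\rho)^2\Big\}+\frac12\int_{\mathbb R^2}|E|^2 .$$

Here $\gamma>0$, the Coulomb term is normalized by $\nabla\cdot E=e\,\delta\rho$, and $\partial_xa=2\pi\delta\rho/k$ with $a=0$ at $x=0,L$. The flux $\varphi_0$ is fixed. We take the potential to vanish in the bulk, so that $A(x,0)=\varphi_0$ and $A(x,\infty)=0$.

We prove that, as $L\to\infty$,

$$\inf\mathcal H=\Big[\frac{(4\sqrt2-2)\,\zeta_R(3/2)}{\pi^{3/2}}+o(1)\Big]\varphi_0^2\sqrt{\sigma L},\tag{B.1}$$

where $\zeta_R$ is the Riemann zeta function. The estimate of ref. [1] corresponds to the larger order $L^{2/3}(\log L)^{1/3}$.

Put $X=x/L$, $Z=z/\ell$, $\kappa_n=\sqrt{n\pi/2}$ and $u=-a/e$. The charge density is then $-\sigma\partial_xu$. For $y\in W^{2,2}(0,\infty)$ with $y(0)=0$, integration by parts gives

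$$\int_0^\infty(y''^2+n^2\pi^2y^2)=2\kappa_ny'(0)^2+\int_0^\infty(y''+2\kappa_ny'+2\kappa_n^2y)^2 .\tag{B.2}$$

*Lower bound.* Suppose that $\mathcal H\le C\sqrt L$. In the variables $(X,Z)$, the fields $\partial_ZA$ and $\ell E_z$ are bounded in $L^2$, and $A$ is bounded in $L^2$ on bounded ranges of $Z$.

The set where $|\phi|<v/2$ has measure $O(1/L)$ in these variables, and outside it $A-u\to0$ in $L^2$. The Sobolev inequality in $z$ gives $\sup_z\int(v-|\phi|)^2dx\le C\mathcal H$. Since each layer is neutral,

$$|u|\le C\int(\delta\rho)_-\,dx\le C\sqrt{L\mathcal H}=O(L^{3/4}).$$

It follows that $A-u\to0$ in $L^1$ on bounded ranges of $Z$.

Pass to weak limits along a subsequence. Let $A_n(Z)$ be the coefficient of $\sin n\pi X$ in the limit of $A$, and $\mathcal E_n(Z)$ that of $\cos n\pi X$ in the limit of $\ell E_z$.

We test Gauss's law with $\beta(Z)\cos n\pi X$, where $\beta\in C_c^\infty([0,\infty))$. We extend this function outside the strip as in Section 3, with $\varepsilon=\sqrt{\ell/L}$. Its squared gradient outside has integral $O(\varepsilon L/\ell+1/\varepsilon)=o(L/\ell)$. In the limit we get

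$$n\pi\int A_n\beta=\int\mathcal E_n\beta' .$$

Hence $\mathcal E_n=-n\pi y_n$, where $y_n=\int_0^ZA_n$. The boundary condition gives $y_n'(0)=4\varphi_0/(n\pi)$ for odd $n$. By (B.2),

$$\liminf\frac{\mathcal H}{\sqrt{\sigma L}}\ge\frac14\sum_n\int(y_n''^2+n^2\pi^2y_n^2)\ge\sum_{n\ \rm odd}\frac{8\kappa_n\varphi_0^2}{n^2\pi^2}.\tag{B.3}$$

The last sum is $\varphi_0^2$ times the constant in (B.1).

*Upper bound.* Take

$$F=\sum_{n\ {\rm odd},\ n\le L^{2/3}}\frac{4\varphi_0}{n\pi\kappa_n}\,e^{-\kappa_nZ}\sin(\kappa_nZ)\sin(n\pi X),\qquad u=\partial_ZF,$$

with $\phi>0$ determined by $u$, and $A=u+[\varphi_0-u(x,0)]e^{-z}$.

Then $\sup|\delta\rho|=O(L^{-1/3})$. By Parseval's identity the density term and the gradient terms of $\phi$ are $O(L^{-1/6})$. The correction $A-u$ and its $z$-derivative have squared norms $O(L^{1/3})$.

The vertical field $-\ell^{-1}\partial_XF\,\hat z$ has the required divergence, so it bounds the Coulomb energy. Each mode of $F$ makes the last integral in (B.2) vanish. Thus $\mathcal H/\sqrt{\sigma L}$ is at most the last sum in (B.3) plus $o(1)$, and (B.1) follows.
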